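\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\si}{\Sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Sobolev compactness for surfaces]{Sobolev compactness for surfaces\\ with mean curvature bounded in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gadgil and Seshadri showed that closed surfaces of fixed genus, bounded area and bounded mean curvature in a closed Riemannian manifold subconverge in $C^0$ after reparametrisation. We show that they subconverge in $C^{1,\alpha}$ for every $\alpha<1$, on the whole surface, even when necks pinch and bubbles form.

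More generally, an $L^p$ bound on the mean curvature gives parametrisations that are uniformly Lipschitz and bounded in $W^{2,p}$, for all $3/2\le p<\infty$. This range is exact: for every $p<3/2$ the statement is false.

As a consequence, the two-dimensional Hausdorff measure of the limiting metric is the limit of the areas.
\end{abstract}

\maketitle

\section{Introduction}

The mean curvature vector $H$ of a surface in Euclidean space is the Laplacian of its position vector. One may therefore ask for a Calder\'on--Zygmund inequality: does an $L^p$ bound on $H$ give a $W^{2,p}$ bound on some parametrisation by a fixed surface? The difficulty is that the Laplacian belongs to the induced metric, which can degenerate. In this paper we determine the exponents for which the answer is yes.

Let $M$ be a closed Riemannian manifold, isometrically embedded in $\R^N$. Let $F$ be a closed, connected, orientable surface of genus $m$ with a fixed smooth metric. Consider smooth immersions $i_j:F_j\to M$ of surfaces homeomorphic to $F$ such that
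\begin{equation}\label{hyp}
\Area(F_j)\le A_0,\qquad \|H\|_{L^p(F_j)}\le H_0 .
\end{equation}
A \emph{parametrisation} of $F_j$ is a map $u_j=i_j\circ\varphi_j^{-1}:F\to M$, where $\varphi_j:F_j\to F$ is a homeomorphism.

\begin{theorem}\label{mai}
Let $3/2\le p<\infty$ and assume \eqref{hyp}. Then there are parametrisations with
$$\|u_j\|_{W^{1,\infty}(F)}+\|u_j\|_{W^{2,p}(F)}\le C(M,F,p,A_0,H_0).$$
Hence a subsequence converges weakly in $W^{2,p}$, strongly in $W^{1,q}$ for all $q<\infty$ and, if $p>2$, in $C^{1,\alpha}$ for all $\alpha<1-2/p$.

If \eqref{hyp} holds with $p=\infty$, one choice of parametrisations works for all finite $p$, and a subsequence converges in $C^{1,\alpha}$ for every $\alpha<1$.
\end{theorem}

The intrinsic geometry converges as well. Let $d_j$ be the distance function of $F_j$, transported to $F$ by $\varphi_j$.

\begin{theorem}\label{dim}
Along a further subsequence, $d_j$ converges uniformly to a pseudo-metric $d$. The associated metric space $X$ is a Lipschitz image of $F$, and
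$$\mathcal H^2(X)=\lim\Area(F_j).$$
If $p>2$ this number is positive, so $X$ has Hausdorff dimension two.
\end{theorem}

The number $3/2$ cannot be lowered, and for $p\ge2$ the Sobolev exponent in the conclusion cannot be raised.

\begin{theorem}\label{sharp}
Let $\dim M\ge3$ and $m\ge0$. There are sequences of embedded surfaces satisfying \eqref{hyp}, for some $A_0$ and $H_0$, with the following properties.
\begin{enumerate}
\item If $1\le p<3/2$: no subsequence has uniformly convergent parametrisations that are bounded in $W^{2,1}$. In particular, none has parametrisations bounded in $W^{2,q}$ for any $q>1$.
\item If $2\le p<q\le\infty$ or $p=q=\infty$: no subsequence has parametrisations bounded in $W^{2,q}$.
\end{enumerate}
\end{theorem}

For $p=\infty$, Gadgil and Seshadri~\cite{gs} proved $C^0$ convergence of the maps and of the distances. They showed that the limit has fractal dimension two and asked about its Hausdorff dimension.

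Global $W^{2,p}$ bounds are known under hypotheses that exclude necks. Langer~\cite{la} assumed an $L^p$ bound, $p>2$, on the full second fundamental form; see Breuning~\cite{br} for all dimensions and codimensions. Kuwert, Lamm and Li~\cite{kll} needed such a bound only for $H$, provided the Willmore energy stays below $8\pi$. G\"uneysu and Pigola~\cite{gp} proved Calder\'on--Zygmund inequalities for maps in which the intrinsic geometry of the domain enters.

When necks are allowed, the closest results concern $p=2$. Chen and Li~\cite{cl}, building on Kuwert and Li~\cite{kl}, proved bubble tree convergence with no loss of area. Their convergence is weakly in $W^{2,2}$ on compact sets away from the nodes and concentration points. For spheres, Mondino and Rivi\`ere~\cite{mr} obtained global parametrisations converging in $C^0$ to a Lipschitz map. Theorem~\ref{mai} controls second derivatives through the necks, and it reaches below $p=2$, where the number of bubbles is unbounded. In contrast with Langer's theorem, the limit need not be an immersion.

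\subsection*{Outline of the proof of Theorem~\ref{mai}}
We view each surface as a branched cover of the Riemann sphere of bounded degree. We then deform the sphere by the gradient of a convex function, which expands the regions where the conformal factor is large and separates the branch values. A similar construction was used for quasiconformal maps by Kovalev, Maldonado and Wu~\cite{km,kmw}. Our maps cannot be uniformly quasiconformal, as they have to shorten long necks.

For $p\ge2$ the convex function is an explicit sum, which converges by the estimate of Section~\ref{S:ann}. For $p<2$ there are two main steps. In Section~\ref{S:maj} we dominate a power of the conformal factor by the Riesz potential of an $L^p$ function, using the iteration of Rubio de Francia~\cite{rf}. In Section~\ref{S:exp} we build an expanding map adapted to such a potential, by a fixed point argument and dyadic estimates in the spirit of Hedberg and Wolff~\cite{hw}. Two of these estimates are proved in the appendices.

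The threshold comes from a thin tube with $n$ bends of size $\ep$. It contributes about $n\ep^{2-p}$ to $\int|H|^p$, but forces second derivatives of size $n^2\ep$.

\subsection*{Notation}
The mean curvatures in $M$ and in $\R^N$ differ by a bounded vector. So in Sections~\ref{S:prel}--\ref{S:proof} we fix one smooth immersion $f:\si\to\R^N$ of a surface homeomorphic to $F$, with given bounds on its area and on $\|H\|_{L^p}$. The positive constants $c,C$ depend only on these bounds and on $p$, $F$ and $N$, and $x\approx y$ means $cx\le y\le Cx$.

The mean of $G$ over a set $B$ is $\av{G}_B$. For a disc or square $B$, the concentric dilate by the factor $t$ is $tB$. When $p<2$ we put
$$a=\frac2p-1,\qquad \theta=p-1,\qquad s=\frac1{2-p},\qquad k=\frac1a-1 .$$

\section{Preliminaries}\label{S:prel}

\subsection{Two estimates for immersions}
The Michael--Simon inequality~\cite{ms} states that for $\chi\in W^{1,1}(\si)$,
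\begin{equation}\label{MS}
\Bigl(\int_\si\chi^2\,dA\Bigr)^{1/2}\le C\int_\si(|\nabla\chi|+|\chi||H|)\,dA .
\end{equation}
We also use the following result of M\"uller and \v{S}ver\'ak~\cite{msv}, in the form given in~\cite[Section 2.1]{kl}. Here $\mathrm{II}$ is the second fundamental form.

\begin{theorem}\label{MSv}
If a conformal immersion of a disc into $\R^N$ has metric $\rho^2|dz|^2$ and $\int|\mathrm{II}|^2dA\le1$, then $\log\rho$ differs from a harmonic function by at most $C$.
\end{theorem}

\subsection{Potentials}
On $\C$ let $IG=|z|^{-1}*G$. For $G\ge0$,
\begin{equation}\label{riesz}
IG(z)=\pi\int_0^\infty\av{G}_{B(z,r)}\,dr,\qquad \av{IG}_{B(z,r)}\le C\,IG(z).
\end{equation}
Let $M_qG(z)=\sup_{B\ni z}\av{|G|^q}_B^{1/q}$, the supremum being over discs. For $1\le q<p<2$, the operator $M_q$ has norm at most $C(p-q)^{-1/q}$ on $L^p$, and $\|\nabla IG\|_p\le C\|G\|_p$. For these facts, and the $L^p$ bounds for singular integrals and their maximal truncations, see~\cite{st}.

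\subsection{Branched covers}\label{S:cover}
By the Riemann--Roch theorem there is a holomorphic map $P:\si\to S^2=\C\cup\{\infty\}$ of degree $\nu$, with $1\le\nu\le m+1$. It has at most $4m$ branch values, and we may assume that $\infty$ is not one of them. Let $E\subset\C$ be a nonempty set of at most $C$ points containing them. Put $\de(z)=\operatorname{dist}(z,E)$ and $\si^\circ=P^{-1}(\C\setminus E)$.

On $\si^\circ$ we use the local coordinate $z=P$. Derivatives and integrals refer to this coordinate unless the area element $dA$ is written. The induced metric is $\rho^2|dz|^2$, so $|Df|\approx\rho$ and $\Delta f=\rho^2H$. Multiplying $P$ and $E$ by a small number, we arrange that
\begin{equation}\label{infty}
E\subset B(0,\tfrac14),\qquad |Df|\le|z|^{-2}\ \text{ and }\ |D^2f|\le|z|^{-3}\quad\text{for }|z|\ge\tfrac12 .
\end{equation}

\begin{lemma}\label{lift}
Let $\Phi$ be a homeomorphism of $S^2$ such that the points of $\Phi(E)$ are at mutual distances at least $c$. Away from $P^{-1}(E)$, give $\si$ the smooth structure and round metric pulled back by $\Phi\circ P$. Suppose that $u:\si\to\R^N$ is continuous, lies in $W^{2,p}_{loc}$ off a finite set, and satisfies $\|\nabla u\|_\infty+\|\nabla^2u\|_p\le C$ there.

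Then there is a homeomorphism $\psi:F\to\si$, independent of $u$ and $p$, such that $u\circ\psi\in W^{2,p}(F)$ and $\|\nabla(u\circ\psi)\|_\infty+\|\nabla^2(u\circ\psi)\|_p\le C$.
\end{lemma}

\begin{proof}
For each $n$ fix a set $E_n\subset S^2$ of $n$ points. The $c$-separated $n$-tuples form a compact set. So for $n=\#E$ there is a diffeomorphism $\Theta$ of $S^2$ taking $\Phi(E)$ to $E_n$, with $\|\Theta^{\pm1}\|_{C^2}\le C$.

Up to equivalence there are finitely many covers of degree at most $m+1$ branched over $E_n$. Represent each one of genus $m$ by a fixed map $\Pi:F\to S^2$ that has the form $z\mapsto z^l$ in suitable smooth charts. Then $|d\Pi|^2\le C|\det d\Pi|$, and so $|d\Pi|^{2p}\le C|\det d\Pi|$.

We have $\Theta\circ\Phi\circ P\circ\psi=\Pi$ for one such $\Pi$ and some homeomorphism $\psi$. The chain rule and a change of variables give the estimates off a finite set. Such a set is removable, because $u\circ\psi$ and its gradient are bounded.
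\end{proof}

\subsection{Gradient maps}
Let $\Phi$ be a $C^1$ diffeomorphism between plane domains, of class $W^{2,p}_{loc}$, with $D\Phi$ symmetric and positive definite. We always denote the eigenvalues of $D\Phi$ by $\la_1\le\la_2$. We say that a function $\Gamma$ \emph{controls} $\Phi$ if, almost everywhere and for all vectors $X$,
\begin{equation}\label{control}
|D^2\Phi(X,X)\cdot X|\le\Gamma\,|X|\,(D\Phi X\cdot X).
\end{equation}
This is a variant of the self-concordance condition of convex optimisation.

\begin{lemma}\label{chain}
If $\Gamma$ controls $\Phi$, $f$ is smooth and $u=f\circ\Phi^{-1}$, then $|Du|\circ\Phi\le|Df|/\la_1$ and
$$(|D^2u|^p\circ\Phi)\det D\Phi\le C\,(|D^2f|+\Gamma|Df|)^p\,\la_1^{1-2p}\la_2 .$$
\end{lemma}

\begin{proof}
The trilinear form $D^2(\Phi^{-1})$ is symmetric. Its value on $(Y,Y,Y)$ is $-D^2\Phi(X,X)\cdot X$, where $X=(D\Phi)^{-1}Y$. By \eqref{control} this has modulus at most $\Gamma\la_1^{-2}|Y|^3$. Polarisation gives $|D^2(\Phi^{-1})|\circ\Phi\le C\Gamma\la_1^{-2}$. Now apply the chain rule.
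\end{proof}

The basic example is the gradient of $n_r(z)=(r^2+|z|^2)^{1/2}$, $r\ge0$. The eigenvalues of $D^2n_r$ are $r^2/n_r^3$ and $1/n_r$. Along any line $n_r^2$ is quadratic, so $n_rn_r'''=-3n_r'n_r''$. Thus $3/n_r$ controls $\nabla n_r$ in the sense of \eqref{control}.

\section{An estimate on annuli}\label{S:ann}

\begin{lemma}\label{ann}
Let $1<p<2$ and $e\in\C$. Let $y_n^2$ be the area of the part of $\si$ lying over $\{2^n\le|z-e|<2^{n+1}\}$. Then
$$\int_{\si^\circ}\frac{\rho^{2-p}}{|z-e|^p}\le C\sum_{n\in\mathbb Z}y_n^{2-p}\le C\int_\si|H|^p\,dA .$$
\end{lemma}

\begin{proof}
The first inequality is H\"older's inequality on each annulus. For the second, group the annuli into consecutive blocks of $K$. Let $Y_n^2$ and $\mu_n$ be the area and the integral of $|H|^p\,dA$ over the $n$th block.

Let $\chi$ equal $1$ over this block and decrease to $0$, linearly in $\log|z-e|$, across the two adjacent blocks. Its Dirichlet integral is at most $C/K$. By \eqref{MS} and the inequalities of H\"older and Young,
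$$Y_n\le C\sum_{|j-n|\le1}\bigl(K^{-1/2}Y_j+\mu_j^{1/p}Y_j^{1-a}\bigr)\le\sum_{|j-n|\le1}\bigl(CK^{-1/2}Y_j+C_K\mu_j^{s}\bigr).$$
Raise this to the power $2-p<1$ and sum over $n$. The sum $\sum Y_n^{2-p}$ is finite, since $f$ is smooth and so $Y_n$ decays geometrically as $|n|\to\infty$. For a fixed large $K$ we can absorb the first term on the right. Finally $\sum y_n^{2-p}\le K\sum Y_n^{2-p}$.
\end{proof}

\section{A majorant for the conformal factor}\label{S:maj}

In this section and the next, $3/2\le p<2$.

\begin{lemma}\label{maj}
There is $G\ge0$ on $\C$ with $\|G\|_p\le C$ such that $V=1+IG$ satisfies
\begin{equation}\label{majeq}
|Df|\le CV^{1/a}\ \text{ on }\si^\circ,\qquad\int_{\si^\circ}|D^2f|^p\,V^{(2-2p)/a}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta(z)$ be the sum of $|H|\rho^{1+a}+\rho^a/\de$ over the points of $P^{-1}(z)$. By Lemma~\ref{ann}, $\|\eta\|_p\le C$. Let $q\in[\frac{1+p}2,p)$; until $q$ is chosen, constants do not depend on it.

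The sublinear operator $Tg=M_q(|g|+|\nabla Ig|)$ has norm at most $A=C(p-q)^{-1/q}$ on $L^p$. Put $G=\sum_{n\ge0}(2A)^{-n}T^n\eta$. Then $G\ge\eta$, $\|G\|_p\le2\|\eta\|_p$ and $TG\le2AG$. In particular
\begin{equation}\label{rdf}
M_q\eta\le2AG,\qquad M_q|\nabla V|\le2AG .
\end{equation}

Let $\Lambda$ be the essential supremum of $\rho V^{-1/a}$. Near a point of $P^{-1}(E)$, $\rho$ is comparable to a power of $\de$, so $I\eta$ is bounded below there by a positive multiple of $\rho^a$, depending on $f$. Elsewhere $\rho$ is bounded. Hence $\Lambda<\infty$. We now bound $\Lambda$ uniformly.

Work on one sheet over a disc $B_0=B(z_0,\de(z_0)/2)$. Choose a cutoff $0\le\phi\le1$ with compact support in $B_0$, equal to $1$ on $\frac12B_0$, with $|\nabla\phi|\le C\phi^{1-a}/\de$. Put
$$\beta=\frac2q-1>a,\qquad\gamma=\frac1a-\frac1\beta,\qquad\chi=\phi V^{-\gamma},\qquad\mu=|\nabla\chi|\rho+\chi|H|\rho^2 .$$
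Since $\gamma\beta=(\beta-a)/a$, we have
\begin{equation}\label{mu}
\mu\le C(\chi\rho)^{1-\beta}\rho^\beta V^{-\gamma\beta}\Bigl(\frac1\de+|H|\rho+\gamma\frac{|\nabla V|}V\Bigr)\le C(\chi\rho)^{1-\beta}J,
\end{equation}
where $J=\Lambda^{\beta-a}\eta+\gamma\Lambda^\beta|\nabla V|$.

Let $Y=I\mu$. As $|\partial_{\bar z}(\chi\,\partial_zf)|\le C\mu$, the Cauchy--Pompeiu formula gives $\chi\rho\le CY$ a.e. Fix $z$ with $Y(z)<\infty$. Apply \eqref{MS} to the product of $\chi$ and a cutoff for $B(z,r)$ in $B(z,2r)$. With \eqref{riesz}, this gives
$$\|\chi\rho\|_{L^2(B(z,r))}\le C\int_{B(z,2r)}\Bigl(\mu+\frac{\chi\rho}r\Bigr)\le CrY(z).$$
Since $\frac{1-\beta}2+\frac1q=1$, H\"older's inequality and \eqref{mu} yield
$$\av{\mu}_{B(z,r)}\le CY(z)^{1-\beta}\av{J^q}_{B(z,r)}^{1/q}\le CY(z)^{1-\beta}\av{M_qJ}_{B(z,r)} .$$
Integrating in $r$ and using \eqref{riesz} and \eqref{rdf}, we obtain
$$(\chi\rho)^\beta\le CY^\beta\le CA(\Lambda^{\beta-a}+\gamma\Lambda^\beta)V\quad\text{a.e.}$$
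On $\frac12B_0$ we have $(\chi\rho)^\beta/V=(\rho V^{-1/a})^\beta$. The disc and the sheet were arbitrary, so
$$\Lambda^\beta\le CA\Lambda^{\beta-a}+CA\gamma\Lambda^\beta .$$
Now $A\gamma\le C(p-q)^{1-1/q}$. Fixing $q$ close to $p$, we absorb the last term and get $\Lambda\le C$. By \eqref{riesz} and the continuity of $\rho$, the inequality $\rho^a\le CV$ then holds everywhere on $\si^\circ$.

For the second estimate, consider $W=\phi V^{1-1/a}\partial_zf$. By the first estimate, both $|\partial_{\bar z}W|$ and $|DW-\phi V^{1-1/a}D\partial_zf|$ are at most $C(\eta+|\nabla V|)$. Since $\|DW\|_p\le C\|\partial_{\bar z}W\|_p$,
$$\int_{\frac12B_0}|D^2f|^pV^{(2-2p)/a}\le C\int_{B_0}(\eta+|\nabla V|)^p .$$
Sum over the sheets and over a Whitney cover of $\C\setminus E$.
\end{proof}

It is convenient to have $G$ bounded. We achieve this by flattening $f$ at the points over $E$.

\begin{lemma}\label{flat}
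There are a homeomorphism $\tau$ of $\si$ and a bounded $G_0\ge0$ with $\|G_0\|_p\le C$ such that $\tilde f=f\circ\tau$ is smooth on $\si^\circ$, and \eqref{infty} and \eqref{majeq} hold for $\tilde f$ and $V_0=1+IG_0$.
\end{lemma}

\begin{proof}
Here $C_f$ denotes constants depending on $f$. Near $P^{-1}(E)$ we have $|D^if|\le C_f\de^{1/\nu-i}$ for $i=1,2$. Choose a smooth $\omega:[0,1]\to[0,1]$ with $\omega'>0$ on $(0,1]$, $\omega(t)=t^{2\nu}$ near $0$ and $\omega(t)=t$ near $1$.

Over each disc $B(e,\ep)$, $e\in E$, let $\tau$ be the lift of the radial map $r\mapsto\ep\,\omega(r/\ep)$ that fixes the boundary. Elsewhere let $\tau$ be the identity. Then $|D^i\tilde f|\le C_f\ep^{1/\nu-i}$ on $\{\de<\ep\}$. Put
$$G_0=\min(G,n)+C_f'\,\ep^{a/\nu-2/p}\,\one_{\{\de<\ep\}} .$$
The second term has $L^p$ norm $O(\ep^{a/\nu})$. For large $C_f'$ it ensures $V_0^{1/a}\ge C_f\ep^{1/\nu-1}$ on $\{\de<\ep\}$. This set then contributes $O(\ep^{(2-p)/\nu})$ to the integral in \eqref{majeq}. Fix $\ep<1/4$ so small that both quantities are at most $1$.

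As $n\to\infty$, the continuous functions $1+I\min(G,n)$ increase to $V$. By compactness, the pointwise estimate holds on $\{\de\ge\ep,\ |z|\le1\}$ for large $n$, with $C$ doubled. For $|z|\ge1$ it follows from \eqref{infty}. The integral estimate on $\{\de\ge\ep\}$ holds for large $n$ by dominated convergence.
\end{proof}

\section{An expanding map}\label{S:exp}

\begin{theorem}\label{exp}
Let $G_0\ge0$ be bounded, with $\|G_0\|_p\le C$, and let $V_0=1+IG_0$. There is a $C^1$ diffeomorphism $\Phi$ of $\C$, of class $W^{2,p}_{loc}$ and with $D\Phi$ symmetric, such that
\begin{enumerate}
\item $|z|\le|\Phi(z)|\le C(1+|z|)$;
\item $\la_1\ge1$ and $\la_1^2\ge cV_0^{1/a}\la_2$; in particular $\la_1\ge cV_0^{1/a}$;
\item $\Phi$ is controlled by a function $\Gamma$ with $\|V_0\Gamma\|_p\le C$.
\end{enumerate}
The constants do not depend on $\|G_0\|_\infty$.
\end{theorem}

The proof occupies this section. We may assume $G_0\ne0$. Note that $k\ge2$. With $p'$ the conjugate exponent, $kp'=2p/(2-p)$ and $\theta p'=p<2$. So we can fix $q\in(1,p)$ with
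\begin{equation}\label{q}
(k-1)q'<\frac{2q}{2-q},\qquad\theta q'<2 .
\end{equation}

\subsection{Sizes of dyadic squares}
Let $0\le G\in L^p\cap L^\infty$. For a dyadic square $Q$ of side $r_Q$ put
$$b_Q=r_Q\av{G}_Q,\qquad V_Q=1+\sum_{Q'\supseteq Q}b_{Q'},\qquad\ell_Q=r_QV_Q^{1/a},\qquad g_Q=r_Q^{2-p}b_Q^p .$$
The sum converges because $b_Q\le\|G\|_pr_Q^{-a}$. We measure the room needed by the necks and bubbles over $Q$ by numbers $R_Q$ satisfying
\begin{equation}\label{rec}
R_Q^{2-p}=g_Q+\Bigl(\sum_{Q'\text{ child of }Q}R_{Q'}\Bigr)^{2-p}.
\end{equation}
To define them, set $R_Q=0$ for $r_Q<2^{-n}$, use \eqref{rec} for the other squares, and take the increasing limit as $n\to\infty$. Since $4^{-\theta}\le\frac12$, induction gives
\begin{equation}\label{Rinf}
R_Q^{2-p}\le2\|G\|_\infty^p|Q| .
\end{equation}
Multiplying \eqref{rec} by $R_Q^\theta$ shows that
\begin{equation}\label{super}
g_QR_Q^\theta+\sum_{Q'\text{ child of }Q}R_{Q'}\le R_Q .
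\end{equation}
The next lemma is proved in Appendix A.

\begin{lemma}\label{apriori}
The numbers $D_Q=\ell_Q^{2-p}\min(1,R_Q/\ell_Q)$ satisfy $\sum_QD_Q\le C\|G\|_p^p$.
\end{lemma}

\begin{lemma}\label{fix}
There is a bounded $G\ge G_0$ with $\|G\|_p\le C$ such that, for all discs $B$ and dyadic squares $Q$,
\begin{equation}\label{fixeq}
\av{G^q}_B^{1/q}\le C\operatorname*{ess\,inf}_BG,\qquad\min(1,R_Q/\ell_Q)\le C(b_Q/V_Q)^p .
\end{equation}
\end{lemma}

\begin{proof}
Put $N_Q(G)=(D_Q/|Q|)^{1/p}+\av{G^q}_{3Q}^{1/q}$ and $N(G)=\sup_QN_Q(G)\one_Q$. By Lemma~\ref{apriori} and the maximal theorem, $\|N(G)\|_p\le C_1\|G\|_p$. Since $D_Q\le R_Q^{2-p}$, \eqref{Rinf} gives $\|N(G)\|_\infty\le C_1\|G\|_\infty$, after enlarging $C_1$.

The set
$$\mathcal K=\{G\ge0:\ \|G\|_p\le2\|G_0\|_p,\ \|G\|_\infty\le2\|G_0\|_\infty\}$$
is convex, and it is compact and metrisable in the weak topology of $L^p$. Assign to $G\in\mathcal K$ the convex set of $G'\in\mathcal K$ with $G'\ge G_0$ and $C_1G'\ge N(G)$. This set contains $G_0+N(G)/C_1$.

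The quantities $b_Q$ and $V_Q$ are weakly continuous in $G$, and $R_Q$ is an increasing limit of weakly continuous functions. So each $N_Q$ is weakly lower semicontinuous, and our assignment has closed graph. The Kakutani--Fan--Glicksberg theorem~\cite{gl} says that a correspondence from a compact convex subset of a locally convex space to itself, with closed graph and nonempty convex values, has a fixed point. Thus some $G\ge G_0$ in $\mathcal K$ satisfies $N(G)\le C_1G$.

Each point of a disc $B$ lies in a square $Q$ of comparable size with $B\subset3Q$. This gives the first inequality. Averaging $N_Q(G)\le C_1G$ over $Q$ gives $D_Q\le Cg_Q$, which is the second.
\end{proof}

\subsection{The weight}
Fix this $G$. From now on $r$ and $r'$ range over integer powers of $2$. Choose smooth functions $\phi_Q$ with $\one_{3Q}\le\phi_Q\le\one_{5Q}$ and $|\nabla\phi_Q|\le C/r_Q$. Define
\begin{align*}
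b_r&=\sum_{r_Q=r}b_Q\phi_Q,& V_r&=1+\sum_{r'\ge r}b_{r'},& t_r&=b_r/V_r,\\
x_r&=\frac1r\sum_{r_Q=r}R_Q\phi_Q,& S_r&=\sum_{r'\ge r}x_{r'},&\sigma_r&=V_r^{1/a}+S_r,
\end{align*}
and
$$h_r=V_r^k+(V_rS_r)^\theta\approx(V_r\sigma_r)^\theta .$$
Let $V,S,\sigma,h$ be the increasing limits as $r\to0$.

For $r_Q\ge1$ we have $V_Q\approx1$. So $D_Q\le C$ gives $R_Q\le Cr_Q^{p-1}$, first for $r_Q\ge C$ and then, by \eqref{super}, for $r_Q\ge1$. Hence
\begin{equation}\label{large}
b_r+x_r\le Cr^{-a}\ \text{ and }\ h_r\le C\qquad(r\ge1).
\end{equation}
Together with \eqref{Rinf} and the boundedness of $G$, this shows that $V$, $S$ and $h$ are bounded and continuous.

By \eqref{fixeq}, the means of $G$ over nearby discs or squares of comparable size are comparable. So $b_r(z)\approx r\av{G}_{B(z,r)}$, and $V\approx1+IG\ge V_0$. Also $b_r\approx b_Q$ and $V_r\approx V_Q$ on $5Q$ when $r_Q=r$. Thus the second part of \eqref{fixeq} gives
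\begin{equation}\label{self}
\min(1,x_r/V_r^{1/a})\le Ct_r^p .
\end{equation}

Consider the dyadic squares of side at most $r$ that meet $B(z,r)$. Each lies in a square $Q'$ of side $r$ with $z\in3Q'$. By \eqref{super},
\begin{equation}\label{pack}
\sum_{\text{all such }Q}g_QR_Q^\theta\le rx_r(z),\qquad\sum_{\text{any disjoint such }Q}R_Q\le rx_r(z).
\end{equation}
Consequently, for $|\zeta-z|\le2r$,
\begin{equation}\label{harn}
b_r(\zeta)+r|\nabla b_r(\zeta)|\le Cb_r(z),\qquad x_r(\zeta)+r|\nabla x_r(\zeta)|\le Cx_{8r}(z),
\end{equation}
and each of $V_r$, $S_r$, $h_r$ has comparable values at $\zeta$ and $z$.

The next lemma, proved in Appendix B, bounds the effect of the scales below $r$.

\begin{lemma}\label{local}
With the right side evaluated at $z$,
$$\int_{B(z,r)}(h-h_r)G\le Cr\bigl(t_r^\theta b_rh_r+b_r(V_rx_{32r})^\theta+x_{32r}\bigr).$$
\end{lemma}

Our weight is $w=hG$. Since $t_r\le1$ and $x_{32r}\le S_r$, the lemma gives
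\begin{equation}\label{mass}
\int_{B(z,r)}w\le Cr\,(b_rh_r+x_{32r})(z).
\end{equation}

\subsection{The map and its first derivative}
Define
$$\Phi(z)=z+\int_\C\Bigl(\frac{z-\zeta}{|z-\zeta|}+\frac\zeta{|\zeta|}\Bigr)w(\zeta)\,d\zeta .$$
The bracket has modulus at most $2\min(1,|z|/|\zeta|)$. So \eqref{large} and \eqref{mass} give $|\Phi(z)|\le C(1+|z|)$. As $w\in L^p\cap L^\infty$, the map $\Phi$ is in $C^1\cap W^{2,p}_{loc}$, and
$$D\Phi=\mathrm{Id}+D^2n_0*w\ge\mathrm{Id}.$$
Hence $\Phi$ is a diffeomorphism of $\C$. Since $\Phi(0)=0$, we have $|\Phi(z)|\ge|z|$. This proves (1).

We have $Vh\approx V^p\sigma^\theta\le\sigma$. So \eqref{mass} gives
$$\la_2\le1+Iw\le1+C\sum_r(b_rh_r+x_{32r})\le C(Vh+S)\le C\sigma .$$
On the annulus $r<|\zeta-z|\le2r$ we have $w(\zeta)\ge cb_r(z)h_r(z)/r$ a.e., and the integral of $D^2n_0(z-\zeta)$ over it is $\pi r\,\mathrm{Id}$. Therefore
$$\la_1\ge1+c\sum_rb_rh_r .$$

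To estimate this sum from below, let $Z_r=V_r^p\sigma_r^\theta\approx V_rh_r$, which tends to $1$ as $r\to\infty$. We have $V_{2r}/V_r=1-t_r$ and $\sigma_{2r}/\sigma_r\ge1-t_r/a-x_r/\sigma_r$. By \eqref{self}, $x_r/\sigma_r\le Ct_r$. Thus $Z_r-Z_{2r}\le Ct_rZ_r\le Cb_rh_r$. Summing over $r$,
\begin{equation}\label{low}
\la_1\ge cV^p\sigma^\theta=c\,(V^{1/a})^{2-p}\sigma^{p-1}\ge cVh .
\end{equation}
Since $\sigma\ge V^{1/a}$ and $p-1\ge\frac12$, it follows that $\la_1^2\ge cV^{1/a}\sigma\ge cV_0^{1/a}\la_2$. This proves (2).

\subsection{The second derivative}
The kernel $D^3n_0$ is odd and homogeneous of degree $-2$. So $D^2\Phi=\mathrm{p.v.}\,D^3n_0*w$ almost everywhere, and the associated maximal truncated operator $T^*$ is bounded on $L^p$.

For almost every $z$ this formula holds, $G(z)>0$, and $b_r(z)\le CrG(z)$ for all $r$. Fix such a $z$; functions written without an argument are evaluated there. Let $r_0$ be the largest power of $2$ with $r_0G\le c_0V$, where $c_0$ is a small constant. For $r\le32r_0$ we then have $V_r\ge V/2$, and the right side of \eqref{self} is less than $1$. So
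\begin{equation}\label{small}
t_r\le Cr/r_0,\qquad x_r\le C(r/r_0)^pV^{1/a}\qquad(r\le32r_0).
\end{equation}
In particular $b_r\le C\min(1,r/r_0)V$ and $x_r\le C\min(1,r/r_0)\sigma$ for all $r$.

Let $\kappa=r/r_0\le1$ and $\zeta\in B(z,r)$. We use these bounds at the scales below $r$, and \eqref{harn} at the others. Since
$$\sum_{r'<r}\frac{r'}{r_0}+\sum_{r'\ge r}\frac r{r'}\min\Bigl(1,\frac{r'}{r_0}\Bigr)\le C\kappa^{1/2},$$
we get $|V_r(\zeta)-V|\le C\kappa^{1/2}V$ and $|S_r(\zeta)-S|\le C\kappa^{1/2}\sigma$. Hence $|h_r(\zeta)-h|\le C\kappa^{\theta/2}h$.

By \eqref{small} and $\kappa V\approx rG$, the right side of Lemma~\ref{local} is at most $C\kappa^\theta r^2hG$. Together these estimates give
$$\int_{B(z,r)}|h(\zeta)-h|\,G(\zeta)\,d\zeta\le C\kappa^{\theta/2}r^2hG .$$

Split the integral for $D^2\Phi(z)$ at $|\zeta-z|=r_0$. In the inner part write $w(\zeta)=hG(\zeta)+(h(\zeta)-h)G(\zeta)$, and sum the last estimate over dyadic annuli. The inner part then has norm at most
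$$Ch\,(T^*G+G)\le C\la_1(T^*G+G)/V,$$
by \eqref{low}. Since $3/n_0$ controls $\nabla n_0$ and $w\ge0$, the outer part, evaluated on $(X,X,X)$, has modulus at most $3r_0^{-1}|X|(D\Phi X\cdot X)$. Finally $r_0^{-1}\le CG/V$.

So $\Gamma=C(T^*G+G)/V$ controls $\Phi$. This proves (3), and completes the proof of Theorem~\ref{exp}.\qed

\section{Proof of Theorem~\ref{mai}}\label{S:proof}

It suffices to verify the hypotheses of Lemma~\ref{lift} for $f$ or for $\tilde f=f\circ\tau$. The convergence statements then follow from the Rellich--Kondrachov theorem and the Lipschitz bound.

\subsection{The case $3/2\le p<2$}
Take $\tilde f$ and $G_0$ from Lemma~\ref{flat}. For each pair $e\ne e'$ in $E$, add to $G_0$ the function $|e-e'|^{-2/p}\one_{B(e,|e-e'|)}$. This preserves the conclusions of Lemma~\ref{flat}, and makes $V_0^{1/a}\ge c/|e-e'|$ on the segment $[e,e']$.

Let $\Phi$ be given by Theorem~\ref{exp}, and put $\Phi(\infty)=\infty$. Since $D\Phi\ge cV_0^{1/a}\mathrm{Id}$, we have $|\Phi(e)-\Phi(e')|\ge c$. Also $\Phi(E)\subset B(0,C)$, so $\Phi(E)$ is separated in the round metric.

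On each sheet let $u=\tilde f\circ\Phi^{-1}$. As $3-2p\le0$,
\begin{equation}\label{jac}
\la_1^{1-2p}\la_2=\la_1^{3-2p}\,\frac{\la_2}{\la_1^2}\le CV_0^{(2-2p)/a}\le C .
\end{equation}
On the part of $\si^\circ$ over $\{|z|\le1\}$, Lemmas~\ref{chain} and~\ref{flat} therefore give $|Du|\le C$ and
$$\int|D^2u|^p\le C\int|D^2\tilde f|^pV_0^{(2-2p)/a}+C\int(V_0\Gamma)^p\le C .$$
Here the round and Euclidean metrics are uniformly comparable, with their derivatives.

Over $\{|z|\ge1\}$ we have $|\Phi(z)|\approx|z|$. The round norms satisfy
$$|\nabla u|\le C|z|^2|Du|,\qquad|\nabla^2u|\le C|z|^4|D^2u|+C|z|^3|Du|,$$
and the round area element is at most $C|z|^{-4}$ times the Euclidean one. By \eqref{infty}, $|Du|\le C|z|^{-2}$, so $|\nabla u|\le C$. By \eqref{infty}, \eqref{jac} and Lemma~\ref{chain}, the round integral of $|\nabla^2u|^p$ over this part is at most
$$C\int_{|z|\ge1}\bigl(|z|^{p-4}+|z|^{2p-4}\Gamma^p\bigr)\le C .$$
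Thus Lemma~\ref{lift} applies.

\subsection{The case $p\ge2$}
The construction in this case uses only the bounds on the area and on $\int|H|^2dA$. So it also proves the last assertion of the theorem.

By the Gauss equation and the Gauss--Bonnet theorem, the measure $P_*(|\mathrm{II}|^2dA)$ has mass at most $C$. It vanishes on lines. Choose at most $C$ vertical lines cutting $\C$ into strips and half-planes of mass at most $1$, and likewise horizontal lines. Before normalising as in \eqref{infty}, include all their crossing points in $E$. A disc $B(z,\de(z)/2)$ cannot meet lines of both families, so its mass is at most $1$.

Take a Whitney cover of $\{|z|\le1\}\setminus E$ by discs $B_i=B(z_i,r_i)$, with $|z_i|\le1$ and $r_i=\de(z_i)/8$, such that the discs $4B_i$ have bounded overlap. Let $y_i^2$ and $\mu_i$ be the area and the integral of $|H|^p\,dA$ over $P^{-1}(4B_i)$.

Each $4B_i$ lies in at most three dyadic annuli about a point of $E$ nearest to $z_i$, and each annulus arises for at most $C$ indices. So Lemma~\ref{ann}, with exponent $3/2$, gives
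$$\sum_iy_i^{1/2}\le C .$$
By Theorem~\ref{MSv} and the mean value inequality, $\rho\le Cy_i/r_i$ over $2B_i$. The interior $W^{2,p}$ estimate for $\Delta f=\rho^2H$ then gives, on each sheet,
\begin{equation}\label{cz}
\int_{B_i}\bigl(|D^2f|+|Df|/r_i\bigr)^p\le Cr_i^{2-2p}\bigl(y_i^{2p-2}\mu_i+y_i^p\bigr).
\end{equation}

Define
$$U(z)=\sum_iy_i^{1/2}\,n_{r_i}(z-z_i)+\sum_{e\ne e'\in E}n_{|e-e'|}(z-e).$$
Each function $n$ occurring here is at least $c\de(z)$. So $U$ is convex and $C^1$, and it is smooth off $E$. Moreover $|\nabla U|\le C$, $|D^2U|\le C/\de$, and $C/\de$ controls $\nabla U$.

Fix a cutoff $\chi$ equal to $1$ on $B(0,2)$ and supported in $B(0,3)$. Let $\Phi(z)=z+c_1\nabla(\chi U)(z)$, with $c_1$ so small that $D\Phi\ge\frac12\mathrm{Id}$ off $E$. Then $\Phi$ is a homeomorphism of $S^2$. The second sum in $U$ makes $\Phi(E)$ separated.

On $\{|z|\ge1\}$ the map $\Phi$ has bounded first and second derivatives, and it is the identity for $|z|\ge3$. So the estimates required there for $u=f\circ\Phi^{-1}$ hold provided the derivatives of $f$ in the coordinate $1/z$ are bounded by $1$ up to order two. We ensure this by taking the dilation factor in Section~\ref{S:cover} small enough.

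On $B_i$ we have $\la_1\ge cy_i^{1/2}/r_i$ and $\la_2\le C/r_i$, and $C/r_i$ controls $\Phi$. By Lemma~\ref{chain} and \eqref{cz}, $|Du|\le Cy_i^{1/2}\le C$ on $\Phi(B_i)$, and
$$\int_{\Phi(B_i)}|D^2u|^p\le Cy_i^{1/2-p}\bigl(y_i^{2p-2}\mu_i+y_i^p\bigr)=C\bigl(y_i^{p-3/2}\mu_i+y_i^{1/2}\bigr).$$
The sum over $i$ is at most $C$, and Lemma~\ref{lift} applies.\qed

\section{The limiting metric and its measure}

\begin{proof}[Proof of Theorem~\ref{dim}]
The immersions $i_j$ preserve lengths, and the maps $u_j$ are uniformly Lipschitz. So $d_j\le Cd_F$, where $d_F$ is the fixed distance on $F$. By the Arzel\`a--Ascoli theorem we may assume that $d_j\to d$ uniformly. The projection $\Pi:F\to X$ is then Lipschitz. We may also assume that $u_j\to u$ uniformly, and that $du_j\to du$ boundedly almost everywhere.

By Kirchheim's theorems~\cite{ki}, $\Pi$ has a metric differential $\mathrm{md}\,\Pi$ almost everywhere. This is a seminorm on the tangent plane, and the integral of its Jacobian is $\int_X\#\Pi^{-1}(\xi)\,d\mathcal H^2(\xi)$.

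Since $|u(x)-u(y)|\le d(x,y)$, we have $\mathrm{md}\,\Pi(v)\ge|du(v)|$ a.e. Conversely, fix a constant vector $v$ in a chart. On almost every line parallel to $v$,
$$d(x,x+tv)\le\lim_j\int_0^t|du_j(v)|=\int_0^t|du(v)| .$$
Using a countable dense set of vectors, we conclude that $\mathrm{md}\,\Pi=|du(\cdot)|$ a.e. So the integral of the Jacobian is $\lim\Area(F_j)$.

If $d(x,y)=0$, a Hausdorff limit in $F$ of shortest $d_j$-paths from $x$ to $y$ is a continuum lying in one fibre of $\Pi$. So the fibres are connected, and each is a point or is infinite. As the integral above is finite, almost every fibre is a point. Hence $\mathcal H^2(X)=\lim\Area(F_j)$.

Finally, \eqref{MS} with $\chi=1$ gives $\Area(F_j)^{1/2}\le C\Area(F_j)^{1-1/p}$. For $p>2$ this bounds the areas from below.
\end{proof}

\section{Sharpness of the exponents}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(1) We work in a compact part of a three-dimensional coordinate slice of $M$. Extend the coordinates $x_1,x_2$ from this part to smooth functions on $\R^N$.

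Take a surface $S_-\subset\{x_1\le0\}$ of genus $m$ and a sphere $S_+\subset\{x_1\ge0\}$, each containing a flat disc about the origin in $\{x_1=0\}$. Fix also a thin periodic tube about the curve $(t,2\sin2\pi t,0)$.

For large $n$ put $\ep=n^{-2}\log n$. Scale $n+1$ periods of the tube by $\ep$. Translate $S_+$ by $O(n\ep)$ in the $x_1$ direction and join it to $S_-$ by this tube, using two fixed smooth junctions scaled by $\ep$. The result is an embedded surface of genus $m$ and bounded area. The new part has area $O(n\ep^2)$ and curvature $O(1/\ep)$. So
$$\int|H|^p\,dA\le C+Cn\ep^{2-p},$$
which is bounded when $p<3/2$.

Suppose that parametrisations $u_n$ converge uniformly along a subsequence. The limit takes values with $x_1<0$ and values with $x_1>0$. So there is a smoothly embedded square $[0,1]^2\subset F$ whose left and right sides are sent by $u_n$, for all large $n$, to opposite sides of the tube.

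On each horizontal segment of the square, the function $\phi=x_2\circ u_n$ rises from $-\ep$ to $\ep$ and falls back on $n$ intervals with disjoint interiors. Let their lengths be $l_i$. For almost every segment,
$$\int|\phi''|\ge\sum_{i=1}^n\frac\ep{l_i}\ge\ep n^2=\log n .$$
So $x_2\circ u_n$ is unbounded in $W^{2,1}$. Since $W^{2,1}(F)\subset W^{1,2}(F)$, the chain rule shows that $u_n$ is unbounded in $W^{2,1}$ too. The last assertion follows because $W^{2,q}(F)$ embeds compactly in $C^0$ for $q>1$.

(2) There are smooth doubly periodic functions $\phi_j$ with $\|\Delta\phi_j\|_p\le1$ and $\|D^2\phi_j\|_q\to\infty$ on a period square. For $p<q$ this is clear. For $p=q=\infty$ it is the classical failure of the Calder\'on--Zygmund inequality in $L^\infty$.

Fix an embedded surface $S\subset M$ of genus $m$, an isothermal chart $z$, and a unit normal field $\mathbf n$ on the chart. Let $\chi$ be a cutoff in the chart, equal to $1$ on a disc $B$. Let $F_j$ be the normal graph over $S$ of $\ep_j^2\chi(z)\phi_j(z/\ep_j)\mathbf n$.

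If $\ep_j\to0$ fast enough, then $F_j\to S$ in $C^1$, and the second fundamental forms of $F_j$ and $S$ differ by $\chi D^2\phi_j(z/\ep_j)\mathbf n+o(1)$, uniformly. So \eqref{hyp} holds, while $\|\mathrm{II}\|_{L^q}\to\infty$ over every open subset of $B$.

Suppose that parametrisations $u_j$ are bounded in $W^{2,q}$. As $q>2$, a subsequence converges in $C^1$ to a map $u$ onto $S$. By Sard's theorem, $du$ has rank two at some $x\in u^{-1}(B)$. On a small neighbourhood of $x$, for large $j$, the maps $u_j$ are uniformly nondegenerate and cover the graph over a fixed open subset of $B$. So $\|\mathrm{II}\|_{L^q}$ is bounded there, a contradiction.
\end{proof}

\section{Appendix A: Summing over dyadic squares}

\begin{proof}[Proof of Lemma~\ref{apriori}]
Put $L_Q=\ell_Q^{2-p}$ and $t_Q=b_Q/V_Q$, so that $g_Q=t_Q^pL_Q$. Let $e_Q=t_Q^{ps}L_Q$. We first show that $\sum e_Q\le C\|G\|_p^p$.

With $y_Q=V_Q/r_Q$, we have $e_Q=|Q|\av{G}_Q^{ps}y_Q^{p-ps}$. If $z\in Q$, then $\av{G}_Q\le\min(y_Q,CM_1G(z))$. Moreover $y_Q$ at least doubles on passing to a child. Since $s>1$, summing two geometric series gives
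$$\sum_{Q\ni z}\frac{e_Q}{|Q|}\le C\,M_1G(z)^p .$$
Integrating proves the claim.

It remains to show that $\sum D_Q\le C\sum e_Q$. By monotone convergence we may use the truncated recursion, in which $R_Q=0$ for $r_Q<2^{-n}$. Consider
$$\Psi(R,\ell)=(R+\ell)^{2-p}-\ell^{2-p}.$$
This function is nonnegative, and it is concave and subadditive in $R$. Also
$$-\frac{\partial\Psi}{\partial\ell}\ge c\,\ell^{-\theta}\min(1,R/\ell),\qquad\frac{\partial\Psi}{\partial(R^{2-p})}=\Bigl(\frac R{R+\ell}\Bigr)^\theta .$$

Let $\hat Q$ be the parent of $Q$, so that $\ell_{\hat Q}=2(1-t_Q)^{1/a}\ell_Q$. We claim that
\begin{equation}\label{A1}
c_2D_Q\le\Psi(R_Q,\ell_Q)-\Psi(R_Q,\ell_{\hat Q})+Ce_Q
\end{equation}
for a constant $c_2>0$. If $\ell_{\hat Q}\ge\frac43\ell_Q$, this follows from the bound on $\partial\Psi/\partial\ell$. Otherwise $t_Q\ge c$, so $L_Q\le Ce_Q$. Then \eqref{A1} follows from $D_Q\le L_Q$ and
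$$\Psi(R_Q,\ell_{\hat Q})\le R_Q^{2-p}\le\Psi(R_Q,\ell_Q)+L_Q .$$

Now let $r_Q\ge2^{-n}$, and let $Q'$ run over the children of $Q$. By \eqref{rec}, the second derivative formula and subadditivity,
$$\Psi(R_Q,\ell_Q)\le\sum_{Q'}\Psi(R_{Q'},\ell_Q)+g_Q(D_Q/L_Q)^\theta .$$
The last term equals $e_Q^{1-\theta}D_Q^\theta$, which is at most $\frac12c_2D_Q+Ce_Q$. With \eqref{A1}, this gives
$$\tfrac12c_2D_Q\le\sum_{Q'}\Psi(R_{Q'},\ell_Q)-\Psi(R_Q,\ell_{\hat Q})+Ce_Q .$$
Sum over the squares of side at least $2^{-n}$ inside one square of side $2^n$. The terms involving $\Psi$ telescope to a nonpositive number. Sum over the squares of side $2^n$, and let $n\to\infty$.
\end{proof}

\section{Appendix B: The contribution of small scales}

\begin{proof}[Proof of Lemma~\ref{local}]
Put $v_r=\sum_{r'\le r}b_{r'}$ and $\xi_r=\sum_{r'\le r}x_{r'}$. Let $B=B(z,r)$ and $r'\le r$. In the next two sums, $Q$ runs over the squares of side $r'$ for which $5Q$ meets $B$. By \eqref{fixeq}, for $\gamma\ge q$,
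$$\int_Bb_{r'}^\gamma\le C(r')^{\gamma+2-2\gamma/q}\Bigl(\sum_Q\int_QG^q\Bigr)^{\gamma/q}\le C\Bigl(\frac{r'}r\Bigr)^{\gamma+2-2\gamma/q}r^2b_r(z)^\gamma .$$
By \eqref{pack}, for $\gamma\ge1$,
$$\int_Bx_{r'}^\gamma\le C(r')^{2-\gamma}\Bigl(\sum_QR_Q\Bigr)^\gamma\le C\Bigl(\frac{r'}r\Bigr)^{2-\gamma}r^2x_{8r}(z)^\gamma .$$
Minkowski's inequality now gives $\av{v_r^\gamma}_B\le Cb_r(z)^\gamma$ for $\gamma<2q/(2-q)$, and $\av{\xi_r^\gamma}_B\le Cx_{8r}(z)^\gamma$ for $\gamma<2$. Small positive exponents are covered by Jensen's inequality. By H\"older's inequality, \eqref{q} and \eqref{fixeq},
\begin{equation}\label{B1}
\int_BGv_r^\alpha\le Crb_r(z)^{1+\alpha}\quad(0\le\alpha\le k-1),\qquad\int_BG\xi_r^\theta\le Crb_r(z)x_{8r}(z)^\theta .
\end{equation}

Since $V\le V_r+v_r$ and $S\le S_r+\xi_r$,
$$h-h_r\le CV_r^{k-1}v_r+(v_rS_r)^\theta+(V_r\xi_r)^\theta+Cv_r^k+(v_r\xi_r)^\theta .$$
By \eqref{B1}, the first three terms contribute at most $Cr(t_r^\theta b_rh_r+b_r(V_rx_{8r})^\theta)$ to the integral. Here $x_{8r}\le Cx_{32r}$, by \eqref{pack}.

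The last two terms lie just outside the range of these moment bounds. Telescoping over the scales gives
$$v_r^k+(v_r\xi_r)^\theta\le\sum_{r'\le r}\Bigl(k\,b_{r'}v_{r'}^{k-1}+(b_{r'}\xi_{r'})^\theta+(x_{r'}v_{r'})^\theta\Bigr).$$
Let $Q$ be a square of side $r'$ meeting $B$, with centre $\zeta$. Apply \eqref{harn} and \eqref{B1} on $B(\zeta,r')\supset Q$. The integral over $Q$ of $G$ times the $r'$th summand is at most
$$Cr'b_Q^{1/a}+Cr'b_Q^p\,x_{8r'}(\zeta)^\theta=Cg_Q^s+Cg_Q\bigl(r'x_{8r'}(\zeta)\bigr)^\theta .$$

By \eqref{rec}, $g_Q^s=g_Q(g_Q^s)^\theta\le g_QR_Q^\theta$. The second term is at most $C\sum g_{Q'}R_{Q'}^\theta$, summed over the squares $Q'$ of side $8r'$ with $\zeta\in5Q'$, because $g_Q\approx g_{Q'}$ for these. Each such $Q'$ meets $B(z,32r)$ and arises from at most $C$ squares $Q$. By \eqref{pack}, the sum over all $Q$ and $r'$ is at most $Crx_{32r}(z)$.
\end{proof}

\end{document}
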